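\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Wedge operations and cohomological rigidity over polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 14M25, 57R19}
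\keywords{toric manifold, simplicial wedge, cohomological rigidity, toric Fano variety, Prouhet--Tarry--Escott problem}

\begin{abstract}
The integral cohomology ring does not determine a toric manifold in general, and already on toric surfaces there are ring automorphisms which no diffeomorphism induces.

In this paper, we prove that both phenomena disappear over a polygon with at least five vertices once it is wedged at least twice at every vertex: every isomorphism between the cohomology rings of toric manifolds over such complexes is induced by a diffeomorphism. These manifolds occur with every Picard number $\ge3$, and none of them is a generalized Bott manifold. We obtain the following consequences for them.
\begin{enumerate}
\item They are classified up to diffeomorphism by an explicit system of equations in power sums.
\item Every ring isomorphism preserves the total Chern class up to complex conjugation.
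\item Two of them with isomorphic cohomology rings are isomorphic as varieties if both are Fano, or if all vertices are wedged equally often. This fails in general.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{toric manifold} is a smooth complete toric variety over $\C$. Toric manifolds are classified as varieties by their fans, but much less is known about them as smooth manifolds. Masuda and Suh \cite{MS08} asked whether two toric manifolds with isomorphic integral cohomology rings must be diffeomorphic. A family for which the answer is yes is called \emph{cohomologically rigid}. It is \emph{strongly} cohomologically rigid if every isomorphism of graded rings is induced by a diffeomorphism.

Toric manifolds of Picard number $2$ are rigid by Choi, Masuda and Suh \cite{CMS10}, and strongly rigid by Choi and S.~Park \cite{CPk}. Bott manifolds are strongly rigid by Choi, Hwang and Jang \cite{CHJ25}. All of these are towers of projective bundles. Rigidity is also known over Pogorelov polytopes \cite{BEMPP} and for toric Fano manifolds of dimension at most $4$ \cite{HKM,Choi26}. On the other hand, Fu, Gong, Ivanov and Li \cite{FGIL} recently gave counterexamples in every complex dimension $\ge4$. The problem is now to decide which natural families are rigid.

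A large supply of families comes from the \emph{simplicial wedge operation}. For a simplicial complex $K$ on $m$ vertices and $J=(a_1,\dots,a_m)$, let $K(J)$ be the complex obtained by wedging $a_i-1$ times at the vertex $i$; see \cite{BBCG}. Choi and H.~Park \cite{CP16} showed how to obtain all toric manifolds over $K(J)$ from those over $K$. The first case beyond towers of projective bundles is that of the $m$-cycle $P_m$ with $m\ge5$. For $m=5$ one gets the varieties of Picard number $3$ with five primitive collections found by Batyrev \cite{Ba}. For arbitrary $m$, the toric manifolds over $P_m(J)$ were described, and shown to be projective, in \cite{CP17}. They have Picard number $m-2$ and complex dimension $\sum_i a_i-m+2$. Some of them are canonical extensions of toric surfaces in the sense of Ewald \cite{Ewa86}. The others depend in addition on two lists of arbitrary integers.

Our main result is the following.

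\begin{theorem}\label{thm:main}
Let $m\ge5$, and let $J=(a_1,\dots,a_m)$ satisfy $a_i\ge3$ for all $i$. Let $M$ be a toric manifold over $P_m(J)$, and let $M'$ be a toric manifold over $P_{m'}(J')$, where $m'$ and $J'$ are arbitrary. Then every isomorphism of graded rings $H^*(M';\Z)\to H^*(M;\Z)$ is induced by a diffeomorphism $M\to M'$.
\end{theorem}

The proof also tells exactly when such an isomorphism exists (Corollary~\ref{cor:class}). The varieties $M$ and $M'$ need not be isomorphic. The two lists of integers may be changed subject to equations of Prouhet--Tarry--Escott type, and a change in one list may compensate for a change in the other.

The proof has an algebraic and a topological part. In the first, the syzygies of the cohomology ring give us the class of one invariant submanifold. Its annihilator reveals further divisor classes, and we repeat the process. Here it is essential that the relations are products of \emph{real} linear forms. In the second part, we cover the manifold by two open sets, construct a diffeomorphism on each, and interpolate on the overlap.

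Free resolutions were used in rigidity problems in \cite{CPS10}, and annihilators in \cite{BEMPP}. The use of sums of squares, and of vector bundles in the stable range, goes back to \cite{CMS10}.

Some hypothesis on $J$ is necessary. If $J=(1,\dots,1)$ and $m\ge13$, then $M$ is a rational surface with $b_2\ge11$, and not every automorphism of its cohomology ring is induced by a diffeomorphism \cite{FM88}. We do not know whether the bound $3$ can be lowered to $2$, so we fall short of a smooth classification of all toric manifolds over wedges of polygons. For $m\ge6$, we compare $M$ only with manifolds in the same family.

The paper is arranged as follows. In Section~\ref{sec:polygon}, we put toric manifolds over $P_m(J)$ into a normal form. In Section~\ref{sec:ring}, we determine what a ring isomorphism does to the divisor classes. In Section~\ref{sec:diffeo}, we construct the diffeomorphisms and prove Theorem~\ref{thm:main}. Sections~\ref{sec:class} and~\ref{sec:fano} contain the applications.

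\section{Toric manifolds over the complex $P_m(J)$}\label{sec:polygon}

We refer to \cite{CLS} for standard facts on toric varieties. Throughout, $m\ge5$, and the vertices of $P_m$ are the elements of $\Z/m$. Two vertices are \emph{distant} if they are neither equal nor adjacent. The vertex set of $P_m(J)$ is divided into \emph{blocks} $\{(i,k)\mid 1\le k\le a_i\}$. Its minimal non-faces are the unions of two distant blocks.

Let $M$ be a toric manifold over $P_m(J)$, and put $H=H^2(M;\Z)\cong\Z^{m-2}$. Let $w_{i,k}\in H$ be the class of the invariant divisor of the vertex $(i,k)$. We write $S=\Sym(H\otimes\Q)$, with linear forms in degree one. Then
\[
H^*(M;\Q)=S/I,\qquad I=(F_iF_j\mid i,j\text{ distant}),\qquad F_i=\prod_{k=1}^{a_i}w_{i,k}.
\]
Let $T=\Hom(H,\C^*)$ act on $V_i=\C^{a_i}$ with weights $w_{i,k}$. The quotient construction gives
\begin{equation}\label{eq:cox}
M=\Bigl\{v\in\bigoplus_i V_i\Bigm|(v_i,v_j)\ne(0,0)\text{ for all distant }i,j\Bigr\}\Big/T .
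\end{equation}

A \emph{selection} is a choice of one vertex in every block. We write $w_i$ for the class of the vertex chosen in the block $i$. The divisors which are not chosen intersect in a toric surface over $P_m$. Let $u_1,\dots,u_m\in\Z^2$ be its ray generators, in counterclockwise order. The restriction map from $H$ to the Picard group of the surface is surjective, hence bijective by ranks. This has the following consequences.
\begin{itemize}
\item The relations among the $w_i$ are $\sum_i\langle y,u_i\rangle w_i=0$ for $y\in\Z^2$. In particular, the only relation not involving $w_j$ is, up to scale, $\sum_i\det(u_j,u_i)w_i=0$.
\item If $u_j$ and $u_{j'}$ are linearly independent, so are the classes $w_i$ with $i\ne j,j'$. If $j$ and $j'$ are adjacent, these classes form a basis of $H$. Every $w_i$ is primitive, and since $m\ge5$, no two are proportional.
\item Intersection with the $i$-th invariant curve of the surface defines a derivation $\partial_i$ of $S$. It satisfies $\partial_iw_{i\pm1}=1$, and $\partial_iw_j=0$ if $j$ is distant from $i$.
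\end{itemize}

\begin{definition}
A block is \emph{pure} if all its classes are equal. We call $M$ \emph{twisted} if some block is not pure.
\end{definition}

Suppose that $u_t=-u_s$. The remaining vertices of $P_m$ form two non-empty arcs $U=\{s+1,\dots,t-1\}$ and $D=\{t+1,\dots,s-1\}$, which we call \emph{chains}. Put $\mu_i=|\det(u_s,u_i)|$. Then
\begin{equation}\label{eq:ell}
\ell=\sum_{i\in U}\mu_iw_i=\sum_{i\in D}\mu_iw_i
\end{equation}
is a primitive class, because $\mu_{s+1}=1$.

The next proposition is the classification of \cite{CP16,CP17}, expressed through divisor classes. We prove it in this form for completeness.

\begin{proposition}\label{prop:normal}
Fix a selection, and suppose that the block $s$ is not pure. Then $u_t=-u_s$ for some $t$, all blocks other than $s$ and $t$ are pure, and
\[
w_{s,k}=w_s+\alpha_k\ell,\qquad w_{t,k}=w_t+\beta_k\ell
\]
for some integers $\alpha_k$ and $\beta_k$.
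\end{proposition}

\begin{proof}
Change the selection only at $s$, so that $w_s$ is replaced by $w_s'\ne w_s$. Let $u_i'$ be the new ray generators. Choose coordinates with $u_s=u_s'=(1,0)$ and $u_{s+1}=u'_{s+1}=(0,1)$. The relation not involving the block $s$ is the same for both selections. Hence $u_i=(x_i,y_i)$ and $u_i'=(x_i+\delta_i,y_i)$ for some integers $\delta_i$, and
\[
w_s'-w_s=-\sum_i\delta_iw_i .
\]
Since consecutive determinants equal $1$, we have $\delta_iy_{i+1}=\delta_{i+1}y_i$. As $\delta_{s+1}=0$ and not all $\delta_i$ vanish, there is $t\ne s$ with $y_t=0$. So $u_t=-u_s$. Moreover $\delta_i=0$ on $U\cup\{t\}$, and $\delta_i=ey_i$ on $D$ for an integer $e\neq 0$. Thus $u_t'=-u_s'$ and $w_s'-w_s=e\ell$.

This argument applies to every block $j$ which is not pure and to every selection. It shows that $u_j$ has an opposite ray, and that the differences of classes in the block $j$ are multiples of the corresponding class $\ell_j$ of the form \eqref{eq:ell}. In particular, $\ell_j$ is independent of the selection up to sign.

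It remains to exclude such a block $j\ne s,t$. In the first fan, let $u_{j^*}=-u_j$. The vertices $j,j^*$ divide the others into an arc $A\ni t$ and an arc $B\ni s$. Define $A'$ and $B'$ likewise in the second fan. Up to sign, $\ell_j$ is a positive combination of the $w_i$ with $i\in A$, and also of those with $i\in A'$. The classes $w_i$ with $i\ne s,j$ are independent, so $A=A'$ and $B=B'$.

Comparing the two expressions of $\ell_j$ along $B$, we see that $w_s'$, and hence $\ell$, lies in the span of the $w_i$ with $i\in B$. But $\ell$ is a positive combination along the chain containing $j$, and $j\notin B$. Both this chain and $B$ avoid $t$ and $j^*$, whose rays are independent. This is a contradiction.
\end{proof}

\begin{convention}\label{conv}
For a twisted $M$ we fix a selection and keep the notation $s,t,U,D,\ell$ and $u_i=(x_i,y_i)$. We write $M=M(\alpha,\beta)$. Let $H_0\subset H$ be generated by the $w_i$ with $i\in U\cup D$. The relations among these generators are the multiples of \eqref{eq:ell}. We have
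\[
H=H_0\oplus\Z w_s,\qquad q:=w_t-w_s=\sum_{i\in U\cup D}x_iw_i\in H_0 .
\]
\end{convention}

The numbers $x_i/\mu_i$ are pairwise different along a chain, and some chain has at least two vertices. Hence $w_s,w_t,\ell$ are linearly independent.

Adding multiples of $\ell$ to $w_s$ and $w_t$ shears the lower half of the surface fan, and the result is again complete and non-singular. By \cite[Theorem~1.1]{CP16}, a characteristic map over a wedge comes from a non-singular fan if its two projections do. So $M(\alpha,\beta)$ exists for all $\alpha\in\Z^{a_s}$ and $\beta\in\Z^{a_t}$.

\section{Cohomology rings and divisor classes}\label{sec:ring}

From now on, $a_i\ge3$ for all $i$.

\begin{definition}
A sequence $R_1,\dots,R_n\in\Q[z_1,\dots,z_n]$ is a \emph{tower} if each $R_j$ is a product of at least three linear forms belonging to $z_j+\Q z_1+\dots+\Q z_{j-1}$.
\end{definition}

\begin{lemma}\label{lem:tower}
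Let $R_1,\dots,R_n$ be a tower and $u$ a linear form. If $u^k$ is a minimal generator of $(R_1,\dots,R_n)$, then $u^k$ is proportional to some $R_j$.
\end{lemma}

\begin{proof}
Let $z_j$ be the last variable occurring in $u$, and scale its coefficient to $1$. The quotient by the tower is a free module over $\Q[z_1,\dots,z_j]/(R_1,\dots,R_j)$. Hence $u^k=\sum_{i\le j}g_iR_i$ with homogeneous $g_i\in\Q[z_1,\dots,z_j]$. By minimality, some $g_i$ is a non-zero constant.

Suppose that $i<j$. Put $z_1=\dots=z_{i-1}=0$ and $z_i=1$. Then give $z_{i+1},\dots,z_{j-1}$ in turn rational values at which $R_{i+1},\dots,R_{j-1}$ vanish. We find that a polynomial $(z_j+c)^k-g_i$ is divisible by a product of three real linear factors. This is impossible, since it has at most two real roots and they are simple.

Therefore $i=j$, and $g_j=1$. Write $R_j=\prod_{l=1}^k(u+\delta_l)$ with linear forms $\delta_l$ in $z_1,\dots,z_{j-1}$. We have $R_j-u^k\in(z_1,\dots,z_{j-1})^3$, so the first two elementary symmetric functions of the $\delta_l$ vanish. Thus $\sum_l\delta_l^2=0$, and every $\delta_l$ is zero.
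\end{proof}

\begin{lemma}\label{lem:colon}
For every vertex $v$ of $P_m$, the ideal $(I:F_v)$ is generated by $F_{v-1}F_{v+1}$ and the $F_i$ with $i$ distant from $v$. In a suitable order, these $m-2$ elements form a tower.
\end{lemma}

\begin{proof}
The divisors of the block $v$ intersect in a toric manifold $M_v$ with class $F_v$. The listed elements correspond to the minimal non-faces of the link of this block. They generate the kernel of the surjection $S\to H^*(M_v;\Q)$. By Poincar\'e duality on $M$ and on $M_v$, this kernel is $(I:F_v)$.

As variables we take $w_{v+1}$ and the $w_i$ with $i$ distant from $v$. The difference $w_{v-1}-w_{v+1}$ is a combination of the latter. If $M$ is not twisted, put $F_{v-1}F_{v+1}$ last.

Suppose that $M$ is twisted. Begin with the $F_i$ for which $i\in U\cup D$ is distant from $v$. If $v$ lies in a chain, then $\ell$ is a combination of the variables used so far. Continue with those of $F_s,F_t$ which are on the list, and put $F_{v-1}F_{v+1}$ last. If $v=s$, then $w_{v-1}-w_{v+1}$ is a combination of the variables used so far, by \eqref{eq:ell}. Continue with $F_{v-1}F_{v+1}$, and put $F_t$ last. The case $v=t$ is symmetric.
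\end{proof}

\begin{lemma}\label{lem:syz}
The ideal $(F_1,\dots,F_m)\subset S$ is determined by $I$. This holds for arbitrary $J$.
\end{lemma}

\begin{proof}
We show that it is generated by the coefficients of the syzygies among minimal generators of $I$. That ideal does not depend on the choice of homogeneous minimal generators.

Let $R$ be the polynomial ring on the vertices of $P_m(J)$, and let $X_i\in R$ be the product of the variables in the block $i$. The Stanley--Reisner ideal is minimally generated by the $X_iX_j$ with $i,j$ distant. Its syzygies are generated by those between two of these monomials, so their coefficients lie in $(X_1,\dots,X_m)$. Every $X_i$ occurs, because
\[
X_i\cdot(X_{i+1}X_{i+3})=X_{i+1}\cdot(X_iX_{i+3}).
\]
The ring $S$ is the quotient of $R$ by linear forms which form a regular sequence both on $R$ and on the Stanley--Reisner ring, the latter being Cohen--Macaulay. Hence a minimal free resolution over $R$ gives a minimal free resolution of $S/I$ over $S$. As $X_i$ maps to $F_i$, the lemma follows.
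\end{proof}

Now let $M'$ be as in Theorem~\ref{thm:main}, and use a given ring isomorphism to identify $H^2(M';\Z)$ with $H$. Objects belonging to $M'$ carry a prime. We have $m'=m$ and $I'=I$. By Lemma~\ref{lem:syz}, $\min_i a_i'=\min_i a_i\ge3$. So the roles of $M$ and $M'$ are symmetric.

\begin{lemma}\label{lem:common}
There are vertices $v$ and $v'$ such that $F_v$ is proportional to $F'_{v'}$.
\end{lemma}

\begin{proof}
Put $k=\min_i a_i$. By Lemma~\ref{lem:syz}, the $F_i$ of degree $k$ and the $F_i'$ of degree $k$ span the same vector space.

Suppose first that one of the two manifolds, say $M'$, has a pure block of size $k$, with class $u$. Write $u^k=\sum_{a_i=k}c_iF_i$.

We claim that only pure blocks occur in this sum. Otherwise we may assume that $s$ is not pure and $c_s\ne0$. The derivations $\partial_{s\pm1}$ annihilate $\ell$ by \eqref{eq:ell}. Since $m\ge5$, each $w_j$ with $j\ne s$ is annihilated by one of them. Hence $\partial_{s-1}\partial_{s+1}F_j=0$ for $j\ne s$. Applying this operator to the sum shows that $u$ is a multiple of $w_s+c\ell$ for some $c\in\Q$. The same argument at $t$ then forces $c_t=0$, because $w_s,w_t,\ell$ are independent. Therefore
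\[
u^k-c_sF_s\in\Q[w_s,\ell]\cap\Sym(H_0\otimes\Q)=\Q[\ell].
\]
Thus $c_sF_s=u^k-c'\ell^k$. The left side is a product of $k\ge3$ real linear forms, so $c'=0$. Then $s$ is pure, a contradiction.

Now choose $i$ with $c_i\ne0$. The operator $\partial_{i-1}\partial_{i+1}$ annihilates $w_j^k$ for $j\ne i$. Hence $u^{k-2}$ is proportional to $w_i^{k-2}$, and we are done in this case.

Suppose next that neither manifold has a pure block of size $k$. Take $F'_{v'}$ of degree $k$. It is a polynomial in two linear forms, and it equals $c_sF_s+c_tF_t$. Assume that $c_sc_t\ne0$. Then $s$ and $t$ both have size $k$, and neither is pure. Choose a neighbor $i$ of $s$ which is distant from $t$. Then $\partial_i^{k-2}F'_{v'}=c_s\partial_i^{k-2}F_s$ is a quadratic form in $w_s,\ell$. Its discriminant is a positive multiple of $\sum_{l,l'}(\alpha_l-\alpha_{l'})^2\ne0$. So $w_s$ and $\ell$ lie in the span of the two linear forms. By symmetry so does $w_t$, which is impossible. Hence $c_sc_t=0$.
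\end{proof}

Complex conjugation is a diffeomorphism of $M$ acting on $H$ by $-1$.

\begin{proposition}\label{prop:match}
After composing the ring isomorphism with complex conjugation if necessary, and relabeling the blocks of $M'$ by a symmetry of $P_m$, we have $J'=J$ and the following.
\begin{enumerate}
\item If $M$ is not twisted, then $w'_{i,k}=w_i$ for all $i$ and $k$.
\item If $M$ is twisted, then $w'_{i,k}=w_i$ for $i\ne s,t$, while $w'_{s,k}\in w_s+\Z\ell$ and $w'_{t,k}\in w_t+\Z\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the pure blocks.}
Suppose that $F_v$ and $F'_{v'}$ are proportional, so that $(I:F_v)=(I:F'_{v'})$. The product $F_{v-1}F_{v+1}$ is not a power of a linear form. By Lemmas~\ref{lem:tower} and~\ref{lem:colon}, the minimal generators of $(I:F_v)$ which are such powers are, up to scale, exactly the $F_i$ with $i$ pure and distant from $v$. The same holds for $M'$. Hence the pure blocks distant from $v$ correspond to those distant from $v'$, with proportional polynomials.

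Every vertex is distant from a pure one. Moreover, the graph of distant pairs of pure vertices is connected. For a twisted $M$, this is because all of $U$ is distant from all of $D$, and each of $s,t$ is distant from a vertex of a chain. Otherwise the graph is the complement of $P_m$.

Starting from Lemma~\ref{lem:common}, we therefore obtain a bijection $\sigma$ from the pure blocks of $M$ to those of $M'$. It preserves sizes and adjacency, and $w'_{\sigma(i)}=\pm w_i$. If $M$ is not twisted, then $\sigma$ is a symmetry of $P_m$, and we go to Step~4.

\emph{Step 2: the chains.}
Suppose that $M$ is twisted. Then $M'$ has as many blocks which are not pure as $M$ has. If there are two, then $\sigma(U\cup D)=U'\cup D'$. If there is one, the pure classes satisfy a single relation up to scale, and its support is $U\cup D$. So again $\sigma(U\cup D)=U'\cup D'$. Thus $\sigma$ maps chains to chains, and the uniqueness of the relation \eqref{eq:ell} gives $\ell'=\pm\ell$.

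\emph{Step 3: the blocks $s$ and $t$.}
Take a chain with at least two vertices. Let $v$ be its end adjacent to $s$, and let $v_1$ be the other neighbor of $v$. Exactly one of $s',t'$ is distant from $\sigma(v)$. Call it $x$. Let $W$ be spanned by the $w_i$ with $i\in U\cup D$ distant from $v$. Then $\ell\in W$, and $w_t,w_{v_1}$ form a basis of $H/W$. The relation not involving $w_v$ reads $w_s\equiv w_t+w_{v_1}$ modulo $W$.

Modulo $W$, the ideal $(I:F_v)$ is therefore generated by the tower
\[
w_t^{a_t},\qquad (w_{v_1}+w_t)^{a_s}\,w_{v_1}^{a_{v_1}} .
\]
By its description in terms of $M'$, it also has $(w_x')^{a_x'}$ as one of two generators. Lemma~\ref{lem:tower} gives $a_x'=a_t$ and $w'_x\equiv\varepsilon w_t$ modulo $W$. Here $\varepsilon=\pm1$, since both classes are primitive in $H/W$.

The element $F'_x-\varepsilon^{a_t}F_t$ lies in $(I:F_v)$. It is a polynomial in $w_t$ of degree less than $a_t$, with coefficients in $\Sym(W\otimes\Q)$. By the tower structure, these coefficients lie in the ideal generated by the powers $w_i^{a_i}$ of the generators of $W$. In particular, the coefficient of $w_t^{a_t-1}$, which is a linear form, vanishes. This means that $\sum_kw'_{x,k}=\varepsilon\sum_kw_{t,k}$. Hence $w'_{x,k}\in\varepsilon w_t+\Q\ell$. As $\ell$ is primitive, $w'_{x,k}\in\varepsilon w_t+\Z\ell$.

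The other end of the chain matches $s$ with the other one of $s',t'$ in the same way. If both chains have at least two vertices, they give the same matching, since $w_s$ and $w_t$ are independent modulo $\ell$. So $\sigma|_{U\cup D}$ extends to a symmetry of $P_m$ which preserves sizes.

\emph{Step 4: the signs.}
Relabel so that $\sigma$ is the identity. A selection in $M'$ has classes $\varepsilon_i\widetilde w_i$, where $\varepsilon_i=\pm1$ depends only on the block. The $\widetilde w_i$ are the classes of a complete non-singular fan, namely the surface fan of $M$ or a shear of it. Let $\widetilde u_i$ be its ray generators.

Up to a lattice automorphism, the surface fan of $M'$ has generators $\varepsilon_i\widetilde u_i$. Consecutive determinants have constant sign, so the $\varepsilon_i$ are all equal or they alternate. If they alternate, all self-intersection numbers change sign. This is impossible, because their sum is $12-3m\ne0$ for both fans. Hence the $\varepsilon_i$ are equal, and after complex conjugation they are $1$.
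\end{proof}

\section{Power sums and diffeomorphisms}\label{sec:diffeo}

By Proposition~\ref{prop:match}, it remains to compare $M=M(\alpha,\beta)$ and $M'=M(\alpha',\beta')$, with the same $J$ and the same classes $w_i\in H$. Put
\[
r=a_s+a_t,\qquad d_U=\sum_{i\in U}(a_i-1),\qquad d_D=\sum_{i\in D}(a_i-1),\qquad d=d_U+d_D,
\]
\[
\tau=\frac1{d_U}\sum_{i\in U}(a_i-1)\frac{x_i}{\mu_i}+\frac1{d_D}\sum_{i\in D}(a_i-1)\frac{x_i}{\mu_i}.
\]
Note that $d_U,d_D\ge2$. For $k\ge1$, let
\[
A_k=\sum_l\bigl((\alpha'_l)^k-\alpha_l^k\bigr),\qquad B_k=\sum_l\bigl((\beta'_l)^k-\beta_l^k\bigr).
\]

\begin{theorem}\label{thm:pte}
The following are equivalent.
\begin{enumerate}
\item The ideals $I$ and $I'$ of $S$ are equal.
\item The power sums satisfy
\begin{equation}\label{eq:pte}
\begin{gathered}
A_k=B_k=0\quad(1\le k<d),\qquad A_d+B_d=0,\\
A_{d+1}+B_{d+1}+(d+1)\tau B_d=0 .
\end{gathered}
\end{equation}
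\item There is a diffeomorphism $M\to M'$ which induces the identity of $H$.
\end{enumerate}
\end{theorem}

Clearly (3) implies (1). For the other implications we need an auxiliary manifold.

\subsection{The open projective bundle}
Let $\Pi_U=\prod_{i\in U}\PP(V_i)$, with hyperplane classes $h_i$, and put $\ell_U=\sum_{i\in U}\mu_ih_i$. Define $\Pi_D$ and $\ell_D$ likewise, and put $\Pi=\Pi_U\times\Pi_D$. Let $Y$ be the quotient of
\[
\prod_{i\in U\cup D}(V_i\setminus0)\times(\C^2\setminus0)
\]
by the torus with character lattice $\Z\lambda\oplus\bigoplus_i\Z h_i$. It acts on $V_i$ with weight $h_i$, and on the coordinates $(y_U,y_D)$ of $\C^2$ with weights $\lambda-\ell_U$ and $\lambda-\ell_D$. Then $\pi\colon Y\to\Pi$ is a $\PP^1$-bundle, $\dim_\C Y=d+1$, and
\begin{equation}\label{eq:push}
\pi_*\lambda^{k+1}=\sum_{i+j=k}\ell_U^i\ell_D^j .
\end{equation}
We write $q$ also for $\sum_{i\in U\cup D}x_ih_i$. On $Y$, consider the bundle of rank $r$
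\[
E=\bigoplus_k\mathcal O(\alpha_k\lambda)\oplus\bigoplus_k\mathcal O(q+\beta_k\lambda),
\]
and define $E'$ in the same way from $\alpha'$ and $\beta'$.

Let $Y^\circ=\{y_Uy_D\ne0\}$. Setting $y_U=y_D=1$ identifies $Y^\circ$ with the quotient of $\prod_{i\in U\cup D}(V_i\setminus0)$ by $\Hom(H_0,\C^*)$. Under this identification, the characters $h_i$ and $\lambda$ become $w_i$ and $\ell$.

Let $M^\circ\subset M$ be the set where $v_i\ne0$ for all $i\in U\cup D$. On it, the only remaining condition in \eqref{eq:cox} is $(v_s,v_t)\ne(0,0)$. Thus $M^\circ$ is the projectivization of $E|_{Y^\circ}$, and $z:=w_s$ is its relative hyperplane class.

Consider the forms of multidegree $(\mu_i)_{i\in U}$ on the blocks of $U$, and those of multidegree $(\mu_i)_{i\in D}$ on the blocks of $D$. They span a base point free system in the class $\ell$ on $M$. After multiplication by $y_U$ and $y_D$ respectively, they span such a system in the class $\lambda$ on $Y$. The two resulting maps to projective space are compatible with $M^\circ\to Y^\circ$. They send $M\setminus M^\circ$ and $Y\setminus Y^\circ$ into a union of copies of $\Pi_U$ and $\Pi_D$, which has dimension at most $d-2$.

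For $e=1,2$, the intersection of $d+1-e$ general members on $Y$ is therefore a smooth projective $e$-fold $\Gamma_e\subset Y^\circ$. The corresponding members on $M$ intersect transversally in $\PP(E|_{\Gamma_e})$.

Put $S_0=\Sym(H_0\otimes\Q)$, so that $S=S_0[z]$. Let $N_e$ be the quotient of $S_0$ by the ideal of all $\omega$ such that $\int_{\Gamma_e}\omega\eta=0$ for every $\eta\in S_0$.

\begin{lemma}\label{lem:gamma}
Let $e\in\{1,2\}$.
\begin{enumerate}
\item If $\omega\in S_0[z]$ has degree less than $r$ in $z$, then $\ell^{d+1-e}\omega\in I$ if and only if $\omega$ vanishes in $N_e[z]$.
\item In $N_1$, we have $\ell\ne0$ and $q=\tau\ell$.
\item In $N_2$, the class $q$ is not a multiple of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\omega=\sum_j\omega_jz^j$. By Poincar\'e duality, $\ell^{d+1-e}\omega\in I$ if and only if $\omega\eta z^i$ has integral zero over $\PP(E|_{\Gamma_e})$ for all $\eta\in S_0$ and $i\ge0$. Integration along the fiber turns $\omega z^i$ into $\omega_{r-1-i}$ plus an $S_0$-combination of the $\omega_j$ with $j>r-1-i$. The assertion follows by induction on $i$.

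(2) By \eqref{eq:push}, $\int_{\Gamma_1}\ell=\int_\Pi\ell_U^{d_U}\ell_D^{d_D}>0$. For $i\in U$, the multinomial theorem gives
\[
\int_{\Gamma_1}w_i=\int_\Pi h_i\,\ell_U^{d_U-1}\ell_D^{d_D}=\frac{a_i-1}{d_U\mu_i}\int_{\Gamma_1}\ell .
\]
The same holds on $D$. Multiplying by $x_i$ and summing gives $q=\tau\ell$.

(3) We may assume that $U$ has at least two vertices. Choose $c\in\Q$ such that $\eta=\sum_{i\in U}x_ih_i-c\ell_U$ satisfies $\int_{\Pi_U}\eta\ell_U^{d_U-1}=0$. Then $\eta\ne0$, because the $x_i/\mu_i$ are different. The Hodge index theorem gives $\int_{\Pi_U}\eta^2\ell_U^{d_U-2}<0$. Now \eqref{eq:push} yields
\[
\int_{\Gamma_2}\eta\ell=0,\qquad\int_{\Gamma_2}\eta q=\int_\Pi\eta^2\ell_U^{d_U-2}\ell_D^{d_D}\ne0 .\qedhere
\]
\end{proof}

\subsection{From the ring to the power sums}
\begin{proof}[Proof of Theorem~\ref{thm:pte}, $(1)\Rightarrow(2)$]
Let $j\ge1$ be such that $A_k=B_k=0$ for all $k<j$. In $S_0[[z^{-1}]]$ we have
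\[
\frac{F'_sF'_t}{F_sF_t}=\exp(\ell^j\Lambda_j),\qquad
\Lambda_j=\sum_{k\ge j}\frac{(-1)^{k-1}}k\,\ell^{k-j}\Bigl(\frac{A_k}{z^k}+\frac{B_k}{(z+q)^k}\Bigr).
\]
Hence $F'_sF'_t-F_sF_t=\ell^j\omega$, where $\omega\in S_0[z]$ has degree less than $r$ in $z$ and equals $z^r\Lambda_j$ times a unit of $S_0[[z^{-1}]]$. By assumption, $\ell^j\omega\in I$.

If $j\le d+1-e$, then Lemma~\ref{lem:gamma}(1) shows that $\Lambda_j$ vanishes in $N_e[[z^{-1}]]$. Its coefficients of $z^{-j}$ and $z^{-j-1}$ give
\begin{equation}\label{eq:two}
A_j+B_j=0,\qquad\frac{A_{j+1}+B_{j+1}}{j+1}\,\ell+B_j\,q=0\quad\text{in }N_e .
\end{equation}

Suppose that there is a least $j$ with $(A_j,B_j)\ne(0,0)$, and that $j<d$. Then \eqref{eq:two} holds with $e=2$, and $B_j\ne0$. This contradicts Lemma~\ref{lem:gamma}(3). So $A_k=B_k=0$ for $k<d$. Taking $j=d$ and $e=1$ in \eqref{eq:two}, we obtain the last two equations of \eqref{eq:pte} from Lemma~\ref{lem:gamma}(2).
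\end{proof}

\subsection{From the power sums to a diffeomorphism}
We use two standard facts about a finite complex $X$ of real dimension $2n$ with cells of even dimension only; see \cite{Hus}.
\begin{itemize}
\item Complex vector bundles on $X$ of the same rank $\ge n$ and with the same Chern character are isomorphic. Indeed, $K(X)$ is torsion-free, and the rank is in the stable range.
\item Every automorphism of a bundle of rank $r>n$ on $X$ is homotopic to the identity through automorphisms. Indeed, the obstructions lie in the groups $H^{2i}(X;\pi_{2i}U(r))$, and $\pi_{2i}U(r)=0$ for $i<r$.
\end{itemize}
On a manifold, the isomorphisms and homotopies can be chosen smooth.

\begin{proof}[Proof of Theorem~\ref{thm:pte}, $(2)\Rightarrow(3)$]
By Newton's identities, $\alpha'$ is a permutation of $\alpha$ or $a_s\ge d$. Likewise $\beta'$ is a permutation of $\beta$ or $a_t\ge d$. If both are permutations, there is nothing to prove. So we may assume that $r\ge d+3$.

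\emph{The two local maps.}
The bundles $\bigoplus_k\mathcal O(\alpha_k\ell_D)$ and $\bigoplus_k\mathcal O(\alpha'_k\ell_D)$ on $\Pi_D$ have the same Chern character, since $d_D<d$. They have the same summands or their rank is at least $d$, so they are isomorphic. The same holds for $\beta$ and $\beta'$.

These two isomorphisms give invertible linear maps $V_s\to V_s'$ and $V_t\to V_t'$ which depend smoothly on $(v_i)_{i\in D}\in\prod_{i\in D}(V_i\setminus0)$. By \eqref{eq:ell}, the dependence is $T$-equivariant. Let
\[
\psi_D\colon V_s\oplus V_t\longrightarrow V_s'\oplus V_t'
\]
be their direct sum. Setting $y_D=1$, we may also regard $\psi_D$ as an isomorphism $E\to E'$ over $\{y_D\ne0\}\subset Y$. In the same way, we obtain $\psi_U$ from $\Pi_U$. It is defined over $\{y_U\ne0\}$.

\emph{Comparison on the overlap.}
On $Y$ we have
\[
\ch(E')-\ch(E)=\sum_{k\ge1}(A_k+B_ke^q)\frac{\lambda^k}{k!}.
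\]
By the first line of \eqref{eq:pte}, this reduces to the class of top degree
\[
\frac{\lambda^d}{d!}\Bigl(\frac{A_{d+1}+B_{d+1}}{d+1}\,\lambda+B_d\,q\Bigr).
\]
It vanishes by the last equation of \eqref{eq:pte} and Lemma~\ref{lem:gamma}(2). Hence there is an isomorphism $\psi\colon E\to E'$ over all of $Y$.

The set $\{y_D\ne0\}$ is a line bundle over $\Pi$, and $r>d$. So $\psi_D$ is homotopic to $\psi$ over this set. Likewise, $\psi_U$ is homotopic to $\psi$ over $\{y_U\ne0\}$. Consequently there is a smooth family of isomorphisms $\psi_\theta\colon E\to E'$ over $Y^\circ$, indexed by $\theta\in\R$, with $\psi_\theta=\psi_D$ for $\theta\le-1$ and $\psi_\theta=\psi_U$ for $\theta\ge1$. We regard each $\psi_\theta$ as a $T$-equivariant family of invertible linear maps $V_s\oplus V_t\to V_s'\oplus V_t'$.

\emph{Gluing.}
By \eqref{eq:ell}, the function
\[
\rho(v)=\sum_{i\in U}\mu_i\log\|v_i\|-\sum_{i\in D}\mu_i\log\|v_i\|
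\]
is $T$-invariant. A block of $U$ and a block of $D$ never vanish together on the open set in \eqref{eq:cox}. So $\rho$ is a continuous map from that set to $[-\infty,\infty]$.

Define a map which fixes $v_i$ for $i\in U\cup D$ and applies $\psi_{\rho(v)}$ to $(v_s,v_t)$, where $\psi_{-\infty}=\psi_D$ and $\psi_{\infty}=\psi_U$. It is smooth where $\rho$ is finite. On the open set $\{\rho<-1\}$ all blocks of $D$ are non-zero and the map is given by $\psi_D$, so it is smooth there too. The same holds on $\{\rho>1\}$.

The map respects the conditions in \eqref{eq:cox}. Where $\rho$ is finite, the only condition is $(v_s,v_t)\ne(0,0)$. Elsewhere the map acts on $v_s$ and $v_t$ separately. The inverse linear maps define a smooth inverse.

We have constructed a $T$-equivariant diffeomorphism between the principal $T$-bundles over $M$ and $M'$. It descends to a diffeomorphism $M\to M'$ which induces the identity of $H$.
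\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both rings are generated by $H^2$, so it suffices to realize the given isomorphism on $H^2$. Complex conjugation is a diffeomorphism, so we may assume the conclusion of Proposition~\ref{prop:match}. If $M$ is not twisted, the quotients \eqref{eq:cox} for $M$ and $M'$ coincide. Otherwise $M=M(\alpha,\beta)$ and $M'=M(\alpha',\beta')$ with $I=I'$, and Theorem~\ref{thm:pte} applies.
\end{proof}

\section{Application: Classification up to diffeomorphism}\label{sec:class}

In this section and the next, $M$ and $M'$ are as in Theorem~\ref{thm:main}. Proposition~\ref{prop:match} and Theorem~\ref{thm:pte} give the following.

\begin{corollary}\label{cor:class}
The following are equivalent.
\begin{enumerate}
\item $M$ and $M'$ are diffeomorphic.
\item Their integral cohomology rings are isomorphic as graded rings.
\item Either $M$ is not twisted and $M'\cong M$ as varieties, or $M=M(\alpha,\beta)$ is twisted and $M'\cong M(\alpha',\beta')$ as varieties for an integer solution $(\alpha',\beta')$ of \eqref{eq:pte}.
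\end{enumerate}
\end{corollary}

\begin{corollary}
Suppose that $M$ is not twisted, or that $a_s,a_t<d$. If $M$ and $M'$ have isomorphic cohomology rings, then they are isomorphic as varieties. The hypothesis holds whenever $J=(a,\dots,a)$.
\end{corollary}

\begin{proof}
A list of fewer than $d$ numbers is determined up to order by its first $d-1$ power sums. If $J=(a,\dots,a)$, then $d=(m-2)(a-1)>a$.
\end{proof}

\begin{example}
Fix a surface fan with $m\ge5$ and $u_t=-u_s$, and fix $a_i\ge3$ for $i\ne s,t$. This determines $d$ and $\tau$. Choose an integer $c>0$ with $c\tau\in\Z$. By separating positive and negative coefficients, we find lists of integers such that
\begin{align*}
\sum_kX^{\alpha'_k}-\sum_kX^{\alpha_k}&=c(X-1)^d+c\tau(X-1)^{d+1},\\
\sum_kX^{\beta'_k}-\sum_kX^{\beta_k}&=-c(X-1)^d .
\end{align*}
Substituting $X=e^x$ shows that \eqref{eq:pte} holds, with $A_d=-B_d=c\cdot d!\ne0$. So neither list could be changed without the other.

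Append copies of one large integer to both $\alpha$ and $\alpha'$, in such a way that $a_s\ne a_t$. Then $\alpha'$ is not a translate of $\pm\alpha$, even after reordering. Isomorphic complete toric varieties have isomorphic fans, and an isomorphism of the fans would preserve the block $s$ and the class $\pm\ell$. Hence $M(\alpha,\beta)$ and $M(\alpha',\beta')$ are diffeomorphic but not isomorphic. Such pairs exist with every Picard number $\ge3$.
\end{example}

\section{Application: Chern classes and Fano varieties}\label{sec:fano}

\begin{corollary}\label{cor:chern}
For every isomorphism $\Phi\colon H^*(M';\Z)\to H^*(M;\Z)$ of graded rings, there is $\varepsilon=\pm1$ such that $\Phi(c_k(M'))=\varepsilon^kc_k(M)$ for all $k$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:match}, we may assume that $\Phi$ is the identity of $H$ and that we are in the situation of Theorem~\ref{thm:pte}. The Euler sequence gives
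\[
\ch(TM')-\ch(TM)=e^{z}\ell^d\sum_{k\ge d}(A_k+B_ke^q)\frac{\ell^{k-d}}{k!}.
\]
The sum on the right vanishes in $N_1$, by \eqref{eq:pte} and Lemma~\ref{lem:gamma}(2). So the difference is zero by Lemma~\ref{lem:gamma}(1). As the cohomology is torsion-free, the Chern classes agree.
\end{proof}

Cho, Lee, Masuda and Park conjectured that two toric Fano manifolds are isomorphic if there is an isomorphism of their integral cohomology rings preserving $c_1$; see \cite{CLMP}. Cho \cite[Theorem~B]{Cho26} proved that a ring isomorphism between toric Fano manifolds is induced by a toric isomorphism if it preserves the total Chern class. Together with Corollary~\ref{cor:chern}, this proves the conjecture for our manifolds, and the hypothesis on $c_1$ is not needed.

\begin{corollary}
If $M$ and $M'$ are Fano and their integral cohomology rings are isomorphic as graded rings, then they are isomorphic as varieties.
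\end{corollary}

The counterexamples of \cite{FGIL} are built from non-zero classes $u,v\in H^2$ with $uv=0$. No such classes exist if any two invariant divisors meet. This suggests the following extension of Theorem~\ref{thm:main}. Our proof does not give it, because Lemma~\ref{lem:tower} fails in the presence of quadratic relations.

\begin{question}
Let $m\ge6$. Does Theorem~\ref{thm:main} hold whenever $a_i+a_j\ge3$ for all distant $i$ and $j$?
\end{question}

\end{document}
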